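# The extremal weighted Davenport problem by pigeonhole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(p,k)$ be the least size of a weight set $A$ for which the weighted Davenport constant $D_A(\mathbb Z_p)$ is at most $k$. Balachandran and Mazumdar proved that $p^{1/k}-1\le f(p,k)\le C(k)(p\log p)^{1/k}$ for large primes $p$, and later improved the upper bound to $4^{k^2}p^{1/k}$. We prove in two short paragraphs that
$$\lfloor p^{1/k}\rfloor\le f(p,k)\le 2\lfloor p^{1/k}\rfloor$$
for every prime $p$ and every $k\ge2$. This also proves their conjecture that the constant can be taken independent of $k$. In two supplements we extend the bounds to all finite abelian groups, and disprove their stronger conjecture $f(p,k)\le(1+o(1))p^{1/k}$ for every $k\ge3$.

## 1. Introduction

Let $G$ be a finite abelian group of exponent $n\ge2$, and let $A$ be a nonempty set of nonzero residues modulo $n$. An *$A$-relation* for $x=(x_1,\dots,x_k)\in G^k$ is a nonzero vector $a\in(A\cup\{0\})^k$ such that
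$$a\cdot x:=a_1x_1+\dots+a_kx_k=0.$$
Equivalently, it is a nonempty subsequence of $x$ together with weights from $A$ that make its sum zero.

The *weighted Davenport constant* $D_A(G)$ is the least $k$ such that every $x\in G^k$ has an $A$-relation. Longer sequences then have one too. Balachandran and Mazumdar [2] introduced
$$f_G(k)=\min\{|A|:D_A(G)\le k\},$$
with value $\infty$ if no such $A$ exists. For $G=\mathbb Z_p$ with $p$ prime we write $f(p,k)$; their notation is $f^{(D)}(p,k)$.

### Previous results

References to [2] and [3] follow the arXiv versions.

* The main theorem of [2, Theorem 1] states that for each $k\ge2$ there are $C(k)$ and $p_0(k)$ such that, for all primes $p>p_0(k)$,
$$p^{1/k}-1\le f(p,k)\le C(k)(p\log p)^{1/k}.\tag{1}$$
The upper bound is proved by taking a random weight set, estimating the overlaps between its relations, and applying Janson's inequality.
* Separate arguments in [2, Theorem 2] give $f(p,2)\le2\sqrt p-1$ for odd $p$, and $f(p,4)=O(p^{1/4})$.
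* The best general upper bound I know of in the literature is $f(p,k)\le4^{k^2}p^{1/k}$ for large $p$, from the sequel [3]. Its proof uses generalized arithmetic progressions and a random, then greedy, choice of dilates. That paper leaves open the conjecture that $f(p,k)\le Cp^{1/k}$ with $C$ absolute.
* For $k=2$, the number $f(p,2)$ is the least size of a difference basis of $\mathbb Z_{p-1}$. It is below $\frac2{\sqrt3}\sqrt p$ for large $p$ by Banakh and Gavrylkiv [4]. We do not improve this constant.

### The result

**Theorem 1.** *For every prime $p$ and every integer $k\ge2$,*
$$\lfloor p^{1/k}\rfloor\le f(p,k)\le2\lfloor p^{1/k}\rfloor.$$

Since $\lfloor p^{1/k}\rfloor>p^{1/k}-1$, and $\log p>1$ for $p\ge3$, this gives (1) with $C(k)=2$ and $p_0(k)=2$. It also gives the $k=4$ theorem of [2], the main theorem of [3], and the conjectured absolute constant. The weight set is explicit, and the proof uses only counting.

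### What is new, and credit

The upper bound uses the classical pigeonhole argument behind the lemmas of Thue and Siegel, which was applied to the weights $\{\pm1\}$ in [1]. The lower bound is a shortened form of the double count in [2].

The weights $\{\pm1,\dots,\pm r\}$ already appear in [2, Proposition 2.3]. That proposition states the formula $D_A(\mathbb Z_n)=\lfloor\log_{r+1}n\rfloor+1$ for them, and our upper bound is implicit in this formula. However, the argument written there uses sequences one term longer than necessary. The conclusion drawn is only $f(p,k)\le2(p^{1/(k-1)}-1)$, and the bound is set aside as far from best possible.

The new observation is that these weights already attain the optimal exponent $1/k$, so the constructions of [2] and [3] are not needed. Section 2 contains the entire proof and quotes no earlier result. Sections 3 and 4 give two further results, which to my knowledge are new.

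## 2. Proof of Theorem 1

Put $r=\lfloor p^{1/k}\rfloor$, so that $1\le r<p$ and $r^k\le p<(r+1)^k$.

**Upper bound.** Let $A=\{\pm1,\dots,\pm r\}$ modulo $p$. This is a set of at most $2r$ nonzero residues. Let $x\in\mathbb Z_p^k$. The box $\{0,1,\dots,r\}^k$ has more than $p$ points, so it contains points $u\ne v$ with $u\cdot x=v\cdot x$. The vector $u-v$ has entries in $[-r,r]$, and it is nonzero modulo $p$ because $r<p$. Hence it is an $A$-relation for $x$, and $D_A(\mathbb Z_p)\le k$.

**Lower bound.** Let $A$ be any weight set with $D_A(\mathbb Z_p)\le k$. There are $(|A|+1)^k-1$ nonzero vectors $a\in(A\cup\{0\})^k$, and their hyperplanes $\{x:a\cdot x=0\}$ cover $\mathbb Z_p^k$. Each hyperplane contains a fraction $1/p$ of the points, so $(|A|+1)^k-1\ge p\ge r^k$. Thus $|A|+1>r$, that is, $|A|\ge r$. $\blacksquare$

This completes the proof of the main theorem of [2], in stronger form.

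## 3. First supplement: all finite abelian groups

The same two arguments determine $f_G(k)$ within a factor of $2$ for every $G$.

Let $G$ have exponent $n\ge2$. For each prime $p\mid n$, let $s_p$ be the number of cyclic factors of largest order in the Sylow $p$-subgroup of $G$. Equivalently, the subgroup $(n/p)G$ has order $p^{s_p}$.

**Theorem 2.** *Let $k\ge2$. If $s_p\ge k$ for every prime $p\mid n$, then $f_G(k)=\infty$. Otherwise, with $M=\min\{p^{s_p}:p\mid n,\ s_p<k\}$,*
$$\lfloor M^{1/k}\rfloor\le f_G(k)\le2\lfloor M^{1/k}\rfloor.$$

The criterion for finiteness is equivalent to the evaluation of the fully weighted Davenport constant by Marchan, Ordaz and Schmid [6]. Scaling the weights to pass to a subgroup is a device used in both [6] and [2].

*Proof.* **Upper bound.** Let $M=p^{s_p}$ with $s_p<k$, and put $r=\lfloor M^{1/k}\rfloor$. Then $1\le r<p$, so the weights $\pm jn/p$ with $1\le j\le r$ are nonzero modulo $n$. Given $x\in G^k$, the $(r+1)^k>M$ sums $(n/p)\,u\cdot x$ with $u\in\{0,\dots,r\}^k$ all lie in $(n/p)G$, which has order $M$. So two distinct vectors $u,v$ give the same sum, and $(n/p)(u-v)$ is a relation with these weights.

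**Lower bound.** Write $G=G'\oplus G''$, where $G'$ is the sum of the Sylow subgroups with $s_p\ge k$ and $G''$ is the sum of the others. Their exponents $n',n''$ are coprime, and $n=n'n''$. The group $G'$ contains a copy of $\mathbb Z_{n'}^k$. Let $e_1,\dots,e_k$ be its standard generators, all zero if $n'=1$.

Suppose $D_A(G)\le k$. For each $y\in(G'')^k$, the sequence $(e_1+y_1,\dots,e_k+y_k)$ has an $A$-relation $a$. The $G'$-component of the relation gives $a\equiv0\pmod{n'}$. Since $a\not\equiv0\pmod n$, we obtain
$$a\not\equiv0\pmod{n''}\qquad\text{and}\qquad a\cdot y=0.\tag{2}$$
If $n''=1$ this is impossible, which proves the first assertion.

Otherwise, fix any $a\not\equiv0\pmod{n''}$. For some $i$, the number $d=\gcd(a_i,n'')$ is a proper divisor of $n''$, so it divides $n''/p$ for some prime $p\mid n''$. The image of the homomorphism $y\mapsto a\cdot y$ on $(G'')^k$ therefore contains
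$$a_iG''=dG''\supseteq(n''/p)G''=(n/p)G.$$
Hence its kernel has index at least $M$. By (2), at most $(|A|+1)^k-1$ such kernels cover $(G'')^k$. Thus $(|A|+1)^k>M$, and $|A|\ge\lfloor M^{1/k}\rfloor$. $\blacksquare$

## 4. Second supplement: the constant cannot be $1+o(1)$

The concluding remarks of [2] conjecture that $f(p,k)\le(1+o(1))p^{1/k}$ as $p\to\infty$. This fails for every fixed $k\ge3$.

**Theorem 3.** *For every prime $p$ and every $k\ge3$, we have $f(p,k)>(2p)^{1/k}-2$.*

We need a covering lemma. Its proof follows the lacunary polynomial method of Rédei [7], as used by Blokhuis [5] for blocking sets.

**Lemma 4.** *Suppose that $N$ distinct lines, having $m$ directions in all, cover the plane $\mathbb Z_p^2$. If fewer than $p$ of them have any one direction, then $N+m>2p$.*

*Proof.* Each line has $p$ points, so $N\ge p$. We may therefore assume $m\le p$. Then one of the $p+1$ directions is unused, and after a linear change of coordinates the lines are $X+s_iY+c_i=0$ for $1\le i\le N$. The polynomial
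$$P(X,Y)=\prod_{i=1}^N(X+s_iY+c_i)$$
vanishes on $\mathbb Z_p^2$.

Repeatedly replace $X^p$ by $X$ and $Y^p$ by $Y$ in $P$. The result vanishes everywhere and has degree less than $p$ in each variable, so it is the zero polynomial. A replacement lowers the degree of the term it acts on. Hence the coefficients of the top-degree monomials $X^jY^{N-j}$ with $j<p$ and $N-j<p$ never change, and they must already be zero in $P$.

The coefficient of $X^jY^{N-j}$ in $P$ equals that of $T^j$ in $F(T)=\prod_{i=1}^N(T+s_i)$. Consequently
$$F=T^pg+h,\qquad \deg g=N-p,\qquad \deg h\le N-p.$$
Since $T^p$ has derivative zero, the polynomial
$$W:=F'g-Fg'=h'g-hg'$$
is either zero or of degree less than $2(N-p)$.

We claim that $W\ne0$. The polynomial $F$ splits and has $m$ distinct roots, each of multiplicity less than $p$. Since $\deg g<\deg F$, some root $\alpha$ has multiplicity $e$ in $F$ and multiplicity $d$ in $g$, with $0\le d<e<p$. Write $F=(T-\alpha)^eF_1$ and $g=(T-\alpha)^dg_1$. Then
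$$W=(T-\alpha)^{e+d-1}\Big[(e-d)F_1g_1+(T-\alpha)(F_1'g_1-F_1g_1')\Big].$$
The bracket is nonzero at $\alpha$, which proves the claim.

Finally, a root of $F$ of multiplicity $t$ has multiplicity at least $t-1$ in $F'$, and hence in $W$. Summing over the $m$ roots gives
$$N-m\le\deg W<2(N-p),$$
which is the assertion. $\blacksquare$

*Proof of Theorem 3.* Suppose $D_A(\mathbb Z_p)\le k$. Put $B=A\cup\{0\}$ and $b=|B|\ge2$. We must show that $(b+1)^k>2p$. This is clear if $b^{k-1}\ge p$, so assume $b^{k-1}<p$.

Fewer than $p$ hyperplanes cannot cover $\mathbb Z_p^{k-2}$. Since $b^{k-2}<p$, some $z\in\mathbb Z_p^{k-2}$ has no $A$-relation. For every $(X,Y)\in\mathbb Z_p^2$, the sequence $(X,Y,z)$ has an $A$-relation, and by the choice of $z$ its first two entries are not both zero. The plane is therefore covered by the lines
$$a_1X+a_2Y+c\cdot z=0,\qquad(a_1,a_2)\in B^2\setminus\{(0,0)\},\quad c\in B^{k-2}.$$

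There are at most $b^k$ such lines, in at most $b^2$ directions. At most $b$ pairs in $B^2$ are multiples of a given nonzero vector. So each direction has at most $b\cdot b^{k-2}<p$ of the lines. Lemma 4 now gives
$$2p<b^k+b^2\le(b+1)^k.\qquad\blacksquare$$

For each fixed $k\ge3$, Theorems 1 and 3 yield
$$2^{1/k}\le\liminf_{p\to\infty}\frac{f(p,k)}{p^{1/k}}\le\limsup_{p\to\infty}\frac{f(p,k)}{p^{1/k}}\le2.$$
We do not determine whether the limit exists.

## 5. Two remarks on $k=2$

These concern the two remaining parts of [2, Theorem 2].

**The bound $2\sqrt p-1$.** For $k=2$ and $p\ge5$ we have $r\ge2$, and the weight $-r$ can be omitted in Section 2. Indeed, a relation in $[-r,r]^2$ or its negative avoids the entry $-r$, unless the relation is $\pm(r,-r)$. In that case $(1,-1)$ is also a relation. Thus $f(p,2)\le2r-1\le2\sqrt p-1$. For $p=3$ we have $f(3,2)\le2<2\sqrt3-1$.

**The case $p=q^2+q+1$.** Theorem 2(1) of [2] asserts that $f(p,2)=\lceil\sqrt{p-1}\rceil$ when $p=q^2+q+1$ with $p,q$ prime. Its proof uses a difference set modulo $p$ where one modulo $p-1$ is needed, and the statement fails for $p=31$.

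To see this, suppose $f(31,2)=6$. Taking discrete logarithms of the weights gives a six-element set $S\subset\mathbb Z_{30}$ with $S-S=\mathbb Z_{30}$. Among the $30$ ordered differences of distinct elements, the residue $15=-15$ occurs at least twice. So it occurs exactly twice, and every other nonzero residue occurs once. Exactly ten of these differences are therefore multiples of $3$.

Let $n_i$ count the elements of $S$ congruent to $i$ modulo $3$. Then $\sum n_i=6$ and $\sum n_i(n_i-1)=10$, so $n_0^2+n_1^2+n_2^2=16$. This forces the $n_i$ to be $4,0,0$ in some order, contradicting $\sum n_i=6$.
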